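\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\VC}{VCdim}

\title{Sperner families with bounded VC-dimension:\\ a short proof and a quadratic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}
\begin{abstract}
Frankl conjectured that a Sperner family on $n\ge2d$ points with VC-dimension at most $d$ has size at most $\binom nd$. Ge, Wang, Xu and Zhang recently confirmed this for $n$ exponentially large in $d$, and showed that $\binom{[n]}{d}$ and $\binom{[n]}{n-d}$ are the only extremal families. We give a short elementary proof of their theorem, valid for all $n\ge20d^2$.
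\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $[n]=\{1,\ldots,n\}$, and let $\binom Vk$ denote the \emph{layer} of all $k$-element subsets of a set $V$. A \emph{Sperner family} is a family of sets that are pairwise incomparable under inclusion. By a classical theorem of Sperner~\cite{Sperner}, no such family in $2^{[n]}$ is larger than a middle layer.

A set $S$ is \emph{shattered} by a family $\cF$ if the \emph{trace} $\cF|_S=\{A\cap S:A\in\cF\}$ contains every subset of $S$. The \emph{VC-dimension} $\VC(\cF)$ is the maximum size of such a set. A family $\cF\subseteq2^{[n]}$ with $\VC(\cF)\le d$ has at most $\sum_{j=0}^d\binom nj$ members by the Sauer--Shelah lemma~\cite{Sauer,Shelah,VC}, and at most $\binom nd$ members if it is $(d+1)$-uniform, by a theorem of Frankl and Pach~\cite{FranklPach}. Frankl~\cite{Frankl} predicted that the latter bound extends to all Sperner families.

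\begin{conj}[\cite{Frankl}]\label{conj:frankl}
If $d\ge1$ and $n\ge2d$, then a Sperner family $\cF\subseteq2^{[n]}$ with $\VC(\cF)\le d$ has at most $\binom nd$ members.
\end{conj}

The cases $d\le2$ are due to Frankl~\cite{Frankl}, and the case $d=3$ to Anstee and Sali~\cite{AnsteeSali}. Ge, Xu and Zhao~\cite{GXZ} obtained the bound under the stronger hypothesis that $1\le|A\setminus B|\le d$ for all distinct $A,B\in\cF$, and Zhao and Ge~\cite{ZhaoGe} proposed a strengthening of the conjecture in terms of shadows. For every $d\ge3$, Ge, Wang, Xu and Zhang~\cite{GWXZ} proved the conjecture for $n\ge d^{10}2^{5d-10}$ and found all extremal families in that range.

We give a simpler proof of their theorem, which also lowers the threshold.

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $n\ge20d^2$. If $\cF\subseteq2^{[n]}$ is a Sperner family with $\VC(\cF)\le d$, then $|\cF|\le\binom nd$, with equality exactly when $\cF$ is $\binom{[n]}{d}$ or $\binom{[n]}{n-d}$.
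\end{theorem}

\begin{rmk}
The constant $20$ has not been optimized. The argument does not reach the full range $n\ge2d$ of Conjecture~\ref{conj:frankl}.
\end{rmk}

The proof in~\cite{GWXZ} weights shattered sets by ballot numbers, and carries a pair of averaged inequalities from restrictions on three coordinates up to restrictions on $2d-1$ coordinates. We borrow its starting point~\cite[Lemmas~2.4 and~2.7]{GWXZ}, namely the family $\cR$ used below and the observation that an incomplete layer on three coordinates leaves slack in the Sauer--Shelah count. The new step is to enlarge a family, without raising its VC-dimension, before applying the Sauer--Shelah lemma. This makes the error terms proportional to the number of $d$-sets missing from $\cF$, and three coordinates then suffice. The Sauer--Shelah lemma is the only result we quote.

\section{Proof of the main theorem}\label{sec:proof}

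\subsection{Some basic tools}\label{subsec:tools}

\begin{lemma}[\cite{Sauer,Shelah,VC}]\label{lem:sauer}
A family of subsets of an $N$-element set with VC-dimension at most $a$ has at most $\sum_{j=0}^a\binom Nj$ members.
\end{lemma}

Call two sets \emph{neighbors} if one arises from the other by adding a single element. The next lemma is a form of the familiar principle that the kernel of a large sunflower can stand in for its members.

\begin{lemma}\label{lem:add}
If $\VC(\cH)\le a$ and every set in $\cP$ has at least $a+2$ neighbors in $\cH$, then $\VC(\cH\cup\cP)\le a$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:add}]
Let $|S|=a+1$. Each $X\in\cP$ has a neighbor in $\cH$ that differs from $X$ at an element outside $S$. Hence $(\cH\cup\cP)|_S=\cH|_S\ne2^S$.
\end{proof}

This allows us to drop the lowest terms from the Sauer--Shelah bound when most sets of some size are minimal members of the family under inclusion.

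\begin{lemma}\label{lem:truncated}
Let $0\le s\le a$ and $|V|=N>a+2s$, and let $\cH\subseteq2^V$ satisfy $\VC(\cH)\le a$. If all but at most $\mu$ sets in $\binom Vs$ are minimal members of $\cH$, then
\[
|\cH|\le\sum_{j=s}^{a}\binom Nj+\frac{s}{N-a-2s}\,\mu.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:truncated}]
Let $\cK_s$ consist of the minimal members of $\cH$ of size $s$. For $j=s,\ldots,1$, let $\cK_{j-1}$ consist of the $(j-1)$-sets contained in at least $a+2$ members of $\cK_j$. Put $\mu_j=\binom Nj-|\cK_j|$. A $(j-1)$-set outside $\cK_{j-1}$ lies in at least $N-j-a$ of the $j$-sets outside $\cK_j$, so double counting gives $\mu_{j-1}\le\frac{s}{N-a-s}\mu_j$. Summing a geometric series, we get $\sum_{j<s}\mu_j\le\frac{s}{N-a-2s}\mu$.

Now add $\cK_{s-1},\ldots,\cK_0$ to $\cH$ in this order. By Lemma~\ref{lem:add}, the VC-dimension stays at most $a$. Every added set is new, since it is a proper subset of a minimal member of $\cH$. Lemma~\ref{lem:sauer} therefore gives $|\cH|+\sum_{j<s}\bigl(\binom Nj-\mu_j\bigr)\le\sum_{j=0}^a\binom Nj$, and the bound follows.
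\end{proof}

For $1\le d<n$, the \emph{Johnson graph} on $\binom{[n]}d$ joins two sets when they share $d-1$ elements. Its numbers of vertices and edges are
\[
M=\binom nd\qquad\text{and}\qquad E=\binom n2\binom{n-2}{d-1}=\frac{d(n-d)}2M.
\]
We need a weak form of its expansion. The proof is the standard random path argument for symmetric graphs; see, for example,~\cite{BabaiSzegedy}.

\begin{lemma}\label{lem:expansion}
If $\cA\subseteq\binom{[n]}d$ and $m=M-|\cA|$, then at least $(n-d)m|\cA|/M$ edges of the Johnson graph have exactly one end in $\cA$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:expansion}]
Let $b$ be the number of these edges. Choose two vertices independently and uniformly, and join them by a uniformly random shortest path. The path has at most $d$ edges, and the permutations of $[n]$ act transitively on the edges, so each edge is used with probability at most $d/E$. One of the $b$ edges is used whenever exactly one of the two vertices lies in $\cA$. Thus $bd/E\ge2m|\cA|/M^2$, which is the stated bound.
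\end{proof}

\subsection{Counting open triangles and the proof of Theorem~\ref{thm:main}}\label{subsec:main}

From now on, $d\ge3$ and $n\ge20d^2$, so in particular $n\ge60d$. Let $\cF\subseteq2^{[n]}$ be a Sperner family with $\VC(\cF)\le d$ and $|\cF|\ge M$, and let $m$ be the number of $d$-subsets of $[n]$ that are not in $\cF$. We write $U+i$ for $U\cup\{i\}$ and $U-i$ for $U\setminus\{i\}$.

An \emph{$ij$-edge} of $\cF$ is a pair of members $U+i$ and $U+j$, where $i\ne j$ and $i,j\notin U$. The set $U$ may have any size. Each $k\in[n]\setminus\{i,j\}$ completes this edge to a triangle, whose third set is
\[
U+k\quad\text{if }k\notin U,\qquad\qquad U+i+j-k\quad\text{if }k\in U.
\]
The edge is \emph{open at $k$} if the third set is not in $\cF$, and it is \emph{closed} if it is open at no $k$. Let $e$ be the number of edges of $\cF$. Let $t$ be the number of \emph{open triangles}, that is, of pairs consisting of an edge and an element at which it is open.

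We first show that $e$ is large and that $t=O(d^3m)$. It will follow that, up to complementation, $\cF$ contains a constant fraction of $\binom{[n]}d$. Expansion then produces too many open triangles unless $m=0$.

\begin{prop}\label{prop:count}
We have $e\ge E-dm$ and $t\le\frac32d^2(d-1)m$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
For distinct $i,j,k$, let $e_{ij}$ count the $ij$-edges, let $t_{ijk}$ count the $ij$-edges open at $k$, and let $m_{ij}$ count the $d$-sets outside $\cF$ that contain $i$ and $j$. We apply Lemma~\ref{lem:truncated} twice with $s=d-2$, first for $(N,a)=(n-2,d)$ and then for $(N,a)=(n-3,d-1)$. In both cases the coefficient of $\mu$ is $\frac{d-2}{n-3d+2}$, which is at most $\frac dn$ because $2n\ge3d^2$.

\medskip\noindent\emph{Two coordinates.}
Let $V=[n]\setminus\{i,j\}$ and $\cH=\cF|_V$, so that $\VC(\cH)\le d$. Since $\cF$ is Sperner, two distinct members have the same intersection with $V$ exactly when they form an $ij$-edge. Hence $|\cF|=|\cH|+e_{ij}$. If $Y\in\binom V{d-2}$ and $Y+i+j\in\cF$, then $Y$ is a minimal member of $\cH$, again because $\cF$ is Sperner. By Lemma~\ref{lem:truncated},
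\begin{equation}\label{eq:two}
e_{ij}\ge\binom nd-\sum_{r=d-2}^{d}\binom{n-2}{r}-\frac dn\,m_{ij}
=\binom{n-2}{d-1}-\frac dn\,m_{ij}.
\end{equation}
The sum of $m_{ij}$ over all unordered pairs is $\binom d2m$, so $e\ge E-\frac dn\binom d2m\ge E-dm$.

\medskip\noindent\emph{Three coordinates.}
Now let $V=[n]\setminus\{i,j,k\}$, and define the \emph{fiber} of $Y\subseteq V$ to be the Sperner family $\{X\subseteq\{i,j,k\}:X\cup Y\in\cF\}$. Let $\cR$ consist of those $Y$ whose fiber has both a member containing $i$ and a member avoiding $i$. If $\cR$ shatters $S$, then $\cF$ shatters $S+i$. Thus $\VC(\cR)\le d-1$.

Suppose that $Y\in\binom V{d-2}$ and that $Y+i+k$ and $Y+j+k$ both lie in $\cF$. Then $Y\in\cR$. Moreover, $Y$ is minimal in $\cR$, since a proper subset of $Y$ in $\cR$ would give a member of $\cF$ that avoids $i$ and is properly contained in $Y+j+k$. As $\binom{n-3}{d-2}+\binom{n-3}{d-1}=\binom{n-2}{d-1}$, Lemma~\ref{lem:truncated} gives
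\begin{equation}\label{eq:three}
|\cR|\le\binom{n-2}{d-1}+\frac dn(m_{ik}+m_{jk}).
\end{equation}

Consider all $ik$-edges, together with all $ij$-edges that are open at $k$. Intersecting with $V$ maps each of them to a member of $\cR$, and this map is injective. Indeed, a fiber containing two different edges has at least three members, so it consists of the three singletons or of the three pairs. Such a fiber contains exactly one $ik$-edge, and its only $ij$-edge is not open at $k$. Hence $e_{ik}+t_{ijk}\le|\cR|$. By \eqref{eq:three}, and \eqref{eq:two} for the pair $i,k$,
\[
t_{ijk}\le\frac dn(2m_{ik}+m_{jk}).
\]
Summing over all ordered triples $(i,j,k)$ gives $2t\le\frac dn\cdot3(n-2)d(d-1)m\le3d^2(d-1)m$.
\end{proof}

So most edges are closed. Away from the extreme layers, each closed edge supplies two sets that can be added to $\cF$ by Lemma~\ref{lem:add}, and there is little room for such sets.

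\begin{prop}\label{prop:dense}
One of the layers $\binom{[n]}{d}$ and $\binom{[n]}{n-d}$ contains at least $M/8$ members of $\cF$.
\end{prop}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
By Proposition~\ref{prop:count} and $m\le M$, the number of closed edges is at least
\[
e-t\ge E-\frac32d^3M=\Bigl(1-\frac{3d^2}{n-d}\Bigr)E\ge0.84E.
\]
Let $\cP$ consist of the subsets of $[n]$ with at least $d+2$ neighbors in $\cF$. It is disjoint from $\cF$, because neighbors are comparable. Lemmas~\ref{lem:sauer} and~\ref{lem:add}, together with $|\cF|\ge M$, give
\begin{equation}\label{eq:room}
|\cP|\le\sum_{r<d}\binom nr\le\frac{d}{n-2d}M\le0.02M,
\end{equation}
where the second inequality uses $\binom n{r-1}\le\frac d{n-d}\binom nr$ for $1\le r\le d$.

Suppose that $U+i$ and $U+j$ form a closed edge and have size $r$ with $d<r<n-d$. Then $\cF$ contains all $n-r+1\ge d+2$ neighbors above $U$, and all $r+1\ge d+2$ neighbors below $U+i+j$. So both $U$ and $U+i+j$ lie in $\cP$. For fixed $i,j$, different edges give disjoint pairs $\{U,U+i+j\}$. The total number of closed edges with $d<r<n-d$ is therefore at most
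\[
\binom n2\frac{|\cP|}2\le\frac{n^2}{2(n-d)(n-2d)}E\le0.53E.
\]
Thus at least $0.31E$ edges join sets of size $r\le d$ or $r\ge n-d$. Such a set lies in at most $r(n-r)\le d(n-d)=2E/M$ edges, so $\cF$ has at least $0.31M$ members of these sizes. By \eqref{eq:room}, at most $0.04M$ of them have size less than $d$ or greater than $n-d$. This leaves more than $M/4$ members in the two layers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The layers $\binom{[n]}{d}$ and $\binom{[n]}{n-d}$ are Sperner families of size $M$. Neither shatters a $(d+1)$-set $S$, since the trace of the first omits $S$ and the trace of the second omits $\emptyset$. It remains to show that any family $\cF$ as above, with $|\cF|\ge M$, is one of them.

Complementing every member preserves the hypotheses on $\cF$. By Proposition~\ref{prop:dense}, we may therefore assume that $\cA=\cF\cap\binom{[n]}d$ has size at least $M/8$. Suppose that $m>0$. For $B\in\binom{[n]}{d-1}$, let $x_B$ and $y_B$ count the $d$-sets containing $B$ that are in $\cF$ and outside $\cF$, respectively. Then $\sum_By_B=dm$, while $\sum_Bx_By_B$ counts the edges of the Johnson graph with exactly one end in $\cA$. By Lemma~\ref{lem:expansion}, the average of $x_B$ with weights $y_B$ satisfies
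\[
\frac1{dm}\sum_Bx_By_B\ge\frac{n-d}{8d}\ge2d.
\]
Any two members $B+i,B+j$ of $\cF$ and any set $B+k\notin\cF$ with $k\notin B$ give an edge open at $k$. Since $\binom x2$ is convex, and increasing for $x\ge1$, we obtain
\[
t\ge\sum_By_B\binom{x_B}2\ge dm\binom{2d}2=d^2(2d-1)m>\frac32d^2(d-1)m.
\]
This contradicts Proposition~\ref{prop:count}. Hence $m=0$, that is, $\binom{[n]}d\subseteq\cF$. Every other subset of $[n]$ is comparable with a $d$-set, so $\cF=\binom{[n]}d$.
\end{proof}

\end{document}
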